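# Chen's theorem on relative singularity categories, without roofs or approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\omega$ be a self-orthogonal subcategory of an abelian category $\mathcal A$. X.-W. Chen proved that the stable category of $\omega$-Cohen–Macaulay objects embeds in $D^b(\mathcal A)/K^b(\omega)$, and that the embedding is an equivalence under two finiteness conditions. We give a short, self-contained proof. Full faithfulness follows from Yoneda's lemma. Essential surjectivity follows by showing that high cosyzygies are already Cohen–Macaulay.

## 1. The theorem

Let $\mathcal A$ be an abelian category. Put $\mathcal D=D^b(\mathcal A)$ and $\operatorname{Ext}^i(A,B)=\operatorname{Hom}_{\mathcal D}(A,B[i])$. We work in a universe in which $\mathcal A$ is small.

Let $\omega\subseteq\mathcal A$ be a full additive subcategory that is *self-orthogonal*: $\operatorname{Ext}^{>0}(\omega,\omega)=0$. Then $K^b(\omega)$ is identified with the triangulated subcategory of $\mathcal D$ generated by $\omega$. The *relative singularity category* is the Verdier quotient
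$$Q\colon\mathcal D\longrightarrow\mathcal D_\omega=\mathcal D/K^b(\omega).$$

Put
$$\omega^\perp=\{A\in\mathcal A:\operatorname{Ext}^{>0}(\omega,A)=0\},\qquad {}^\perp\omega=\{A\in\mathcal A:\operatorname{Ext}^{>0}(A,\omega)=0\}.$$
Let $\mathcal X$ consist of the objects $M=M_0$ that admit exact sequences
$$0\to M_n\to T_n\to M_{n+1}\to0,\qquad T_n\in\omega,\quad M_n\in{}^\perp\omega\qquad(n\ge0).\tag{1}$$
Each cosyzygy $M_n$ then lies in $\mathcal X$ too. Dually, let $\mathcal Y$ consist of the objects $N=N_0$ that admit exact sequences $0\to N_{n+1}\to T_n\to N_n\to0$ with $T_n\in\omega$ and $N_n\in\omega^\perp$ for $n\geq 0$.

These are Chen's $\mathcal X_\omega$ and ${}_\omega\mathcal X$. He imposes orthogonality only for $n\ge1$, but the case $n=0$ then follows from the long exact sequence.

The category of *$\omega$-Cohen–Macaulay objects* is $\alpha=\mathcal X\cap\mathcal Y$. It contains $\omega$ and is a Frobenius category, as we reprove in §3.1. Its stable category $\underline\alpha$, the quotient by the maps factoring through $\omega$, is therefore triangulated. Since $Q$ kills $\omega$, it induces a functor $F\colon\underline\alpha\to\mathcal D_\omega$.

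**Theorem** (Chen [C, Theorem 2.1]).

**(a)** *$F$ is a fully faithful triangle functor.*

**(b)** *Suppose that every $A\in\mathcal A$ admits exact sequences*
$$0\to X_e\to\dots\to X_0\to A\to0,\qquad 0\to A\to Y^0\to\dots\to Y^d\to0$$
*with $X_i\in\mathcal X$ and $Y^i\in\mathcal Y$, where $d$ and $e$ may depend on $A$. Then $F$ is a triangle equivalence.*

As in [C], $\mathcal A$ need not have enough projectives or injectives, and $\omega$ need not be closed under summands. For projective modules over a Gorenstein ring, the theorem gives Buchweitz's equivalence [B].

## 2. Earlier proofs and what is new

**Chen's proof** follows Orlov [O, Proposition 1.21]. It proves fullness and faithfulness separately, by modifying roofs with the help of good and brutal truncations. For (b) it applies the Auslander–Buchweitz approximation theorem [AB, Theorem 1.1] and then its dual. Extension closure of $\mathcal X$ and $\mathcal Y$ is quoted from [AR, Proposition 5.1].

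**The simplest later argument** known to me is that of Iyama and Yang ([IY1, Theorems 3.1 and 3.6], [IY2, Theorems 1.1 and 1.2]), in a general triangulated category. It handles roofs efficiently, using a co-t-structure on the subcategory being killed. Essential surjectivity comes from two further co-t-structures on the ambient category, built by iterated approximations [IY1, Proposition 3.2]. To deduce (b), one must also check their finiteness hypotheses and identify their subcategory of complexes with $\alpha$.

Wei [W, Theorem 2.7], Li [Li] and Di–Liu–Wei [DLW] prove related generalizations. These also rest on approximating arbitrary objects.

**What is new here is the proof.** It removes both main mechanisms of the earlier arguments.

1. *No roofs, truncations or co-t-structures.* We write down a functor on $\mathcal D$ that visibly kills all shifts of $\omega$. By Yoneda's lemma it is $\operatorname{Hom}_{\mathcal D_\omega}(QM,Q-)$. Fullness and faithfulness are then read off together from the long exact Ext sequence.

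2. *No approximation theorem, quoted or reproved.* Under the hypothesis of (b), a sufficiently high cosyzygy in (1) already lies in $\alpha$. Beyond dimension shifting, this uses one short lemma. Half of that lemma is needed anyway to make $\alpha$ an exact category.

The ingredients have precedents. The objects $M_n[-n]$ occur in [O, C] as the sources of roofs. Colimit descriptions of morphisms in singularity categories go back to [B, KV]; see also [Kr, Theorem 2.13] and, for $A_\infty$-localizations, [OT, Lemma 4.33]. Our use of Yoneda's lemma is a sequential version of the standard argument for local objects [Lu, Tag 04KT]. One direction of Lemma 1 is from [AR]. The other is an analogue of [Ho, Corollary 2.11]; compare also [Hu].

None of these results is assumed below. Besides elementary homological algebra, we use only the two constructions needed to state the theorem.

* **The Verdier quotient.** $Q$ is a triangle functor and is the localization at the class $W$ of morphisms with cone in $K^b(\omega)$. Thus composition with $Q$ identifies the category of functors $\mathcal D_\omega\to\mathrm{Set}$ with the full subcategory of functors $\mathcal D\to\mathrm{Set}$ that invert $W$ [GZ, I.1].
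* **Happel's triangulation** of the stable category of a Frobenius category [Ha, I.2]. Its definition is recalled in §3.3.

## 3. The proof

By *dimension shifting* we mean the following. If $0\to A\to B\to C\to0$ is exact and $B\in\omega^\perp$, then
$$\operatorname{Ext}^i(T,C)\cong\operatorname{Ext}^{i+1}(T,A)\qquad(T\in\omega,\ i\ge1).\tag{2}$$
In particular, if also $A\in\omega^\perp$, then $C\in\omega^\perp$.

Call an exact sequence $0\to N'\to T\to N\to0$ with $T\in\omega$ and $N'\in\mathcal Y$ a *presentation* of $N$. By (2) and the definition of $\mathcal Y$, an object lies in $\mathcal Y$ if and only if it has a presentation.

### 3.1. A closure lemma

**Lemma 1.** *Let $0\to A\to B\to C\to0$ be exact, with $A\in\omega^\perp$ and $C\in\mathcal Y$. Then $A\in\mathcal Y$ if and only if $B\in\mathcal Y$.*

*Proof.* Take a presentation $0\to C'\to T\to C\to0$. Since $\operatorname{Ext}^1(T,A)=0$, the pullback $B\times_CT$ is isomorphic to $A\oplus T$. This gives an exact sequence
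$$0\to C'\to A\oplus T\to B\to0.\tag{3}$$

Suppose $A\in\mathcal Y$, with presentation $0\to A'\to T'\to A\to0$. The kernel $B'$ of the composite epimorphism $T'\oplus T\to A\oplus T\to B$ is an extension of $C'$ by $A'$. So $B'$, like $B$, is an extension of two objects of $\mathcal Y$, and we can repeat the construction indefinitely. All such extensions lie in $\omega^\perp$, so $B\in\mathcal Y$. Thus $\mathcal Y$ is closed under extensions.

Suppose $B\in\mathcal Y$. By (3) and extension closure, $A\oplus T$ has a presentation $0\to E\to T''\to A\oplus T\to0$. The kernel of $T''\to A\oplus T\to A$ is an extension of $T$ by $E$, so it lies in $\mathcal Y$. Hence $A$ has a presentation. ∎

It follows that $\alpha$ is Frobenius. Indeed, $\mathcal Y$ and, dually, $\mathcal X$ are closed under extensions. So $\alpha$ is an exact category, in which the objects of $\omega$ are projective and injective. For $M\in\alpha$, the sequence $0\to M\to T_0\to M_1\to0$ from (1) is a presentation of $M_1$, so it lies in $\alpha$. Thus $\omega$ supplies enough injectives and, dually, enough projectives. Both classes therefore consist of the summands of objects of $\omega$.

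### 3.2. $F$ is fully faithful

This is the case $M,N\in\alpha$ of the following statement.

**Proposition 2.** *For $M\in\mathcal X$ and $N\in\omega^\perp$, the map*
$$Q\colon\operatorname{Hom}_{\mathcal A}(M,N)\to\operatorname{Hom}_{\mathcal D_\omega}(QM,QN)$$
*is surjective, and its kernel consists of the maps factoring through $\omega$.*

*Proof.* The connecting morphisms of (1) form a tower in $\mathcal D$,
$$\cdots\to M_2[-2]\to M_1[-1]\to M_0=M.$$
Its arrows lie in $W$, since their cones are the objects $T_n[-n]$. Define a functor on $\mathcal D$ by
$$H=\varinjlim_n\operatorname{Hom}_{\mathcal D}(M_n[-n],-).$$
It is homological, because direct limits of abelian groups are exact. For $T\in\omega$ and $i\in\mathbb Z$ we have $H(T[i])=\varinjlim\operatorname{Ext}^{n+i}(M_n,T)=0$. So $H$ kills $K^b(\omega)$, hence inverts $W$, and may be regarded as a functor on $\mathcal D_\omega$.

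For any functor $G\colon\mathcal D\to\mathrm{Set}$ that inverts $W$, Yoneda's lemma in $\mathcal D$ gives
$$\operatorname{Nat}(H,G)\cong\varprojlim_nG(M_n[-n])\cong G(M),$$
by evaluation at the class of $1_M$. By Yoneda's lemma in $\mathcal D_\omega$, this is the universal property of the functor represented by $QM$. Hence there is an isomorphism
$$H\cong\operatorname{Hom}_{\mathcal D_\omega}(QM,Q-)\tag{4}$$
sending the class of $1_M$ to $1_{QM}$. By naturality, it sends the class of $f\colon M\to N$ to $Qf$.

Now $H(N)=\varinjlim\operatorname{Ext}^n(M_n,N)$. Up to sign, the transition maps are the maps $\partial_n$ in the exact sequences
$$\operatorname{Ext}^n(T_n,N)\to\operatorname{Ext}^n(M_n,N)\xrightarrow{\ \partial_n\ }\operatorname{Ext}^{n+1}(M_{n+1},N)\to\operatorname{Ext}^{n+1}(T_n,N).$$
Since $N\in\omega^\perp$, the map $\partial_n$ is bijective for $n\ge1$. The map $\partial_0$ is surjective, and its kernel consists of the maps factoring through $M\to T_0$. So $\operatorname{Hom}_{\mathcal A}(M,N)\to H(N)$ is surjective with this same kernel. Conversely, $Q$ kills every map factoring through $\omega$. ∎

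### 3.3. $F$ is a triangle functor

This is the usual verification. For each $X\in\alpha$, fix an exact sequence $0\to X\to T_X\to\Sigma X\to0$ in $\alpha$ with $T_X\in\omega$. These sequences define the shift $\Sigma$ of $\underline\alpha$. The distinguished triangles are, up to isomorphism, the sequences
$$X\xrightarrow{u}Y\xrightarrow{v}Z\xrightarrow{w}\Sigma X,$$
where $0\to Y\xrightarrow{v}Z\xrightarrow{w}\Sigma X\to0$ is the pushout of the fixed sequence along $u$.

The connecting morphism $\delta_X\colon\Sigma X\to X[1]$ lies in $W$. By naturality of connecting morphisms, $\eta_X=-Q\delta_X$ defines a natural isomorphism $F\Sigma\cong[1]F$, and the pushout sequence gives the distinguished triangle
$$Y\xrightarrow{v}Z\xrightarrow{w}\Sigma X\xrightarrow{u[1]\delta_X}Y[1]$$
in $\mathcal D$. Apply $Q$, identify $Q\Sigma X$ with $QX[1]$ by $\eta_X$, and rotate backwards. The result is the distinguished triangle $(Qu,\ Qv,\ \eta_X\circ Qw)$. This completes the proof of (a). ∎

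### 3.4. $F$ is essentially surjective

Assume the hypothesis of (b).

*Step 1: $\omega^\perp=\mathcal Y$.* Let $A\in\omega^\perp$. We induct on the length $d$ of a coresolution $0\to A\to Y^0\to\dots\to Y^d\to0$ by objects of $\mathcal Y$. The case $d=0$ is trivial. If $d>0$, then $Y^0/A$ lies in $\omega^\perp$ by (2), and hence in $\mathcal Y$ by induction. Lemma 1 gives $A\in\mathcal Y$.

*Step 2: high cosyzygies lie in $\alpha$.* Let $M\in\mathcal X$, and take a coresolution $0\to M\to Y^0\to\dots\to Y^d\to0$ by objects of $\mathcal Y$. Dimension shifting along (1), and then along this coresolution, gives
$$\operatorname{Ext}^i(T,M_d)\cong\operatorname{Ext}^{i+d}(T,M)\cong\operatorname{Ext}^i(T,Y^d)=0\qquad(T\in\omega,\ i\ge1).$$
So $M_d\in\mathcal X\cap\omega^\perp$, which equals $\alpha$ by Step 1. The tower of §3.2 gives $QM\cong F(M_d)[-d]$.

*Step 3: conclusion.* Since $F$ is a full triangle functor, its essential image is a triangulated subcategory of $\mathcal D_\omega$. It contains $Q\mathcal X$ by Step 2. It therefore contains $Q\mathcal A$, since every object of $\mathcal A$ has a finite resolution by objects of $\mathcal X$. As $\mathcal A$ generates $\mathcal D$ as a triangulated category, the essential image is all of $\mathcal D_\omega$. This proves (b). ∎

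**Remark.** The proof gives two further facts. Formula (4) computes the morphisms in $\mathcal D_\omega$ from $M\in\mathcal X$ to an arbitrary bounded complex. Also, under the hypothesis of (b), Step 1 and its dual show that $\alpha={}^\perp\omega\cap\omega^\perp$.
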